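\documentclass[reprint,amsmath,amssymb,aps,prd]{revtex4-2}
\usepackage{bm}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bl}{\bm{\lambda}}

\begin{document}
\title{Exact steering thresholds and Bell locality across the horizon in Lorentz-violating spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Steering between Dirac modes on the two sides of an Einstein-Bumblebee horizon has been reported to survive only close to the horizon. We replace the witnesses behind that report by results valid for all measurements. First, we find the exact number of settings needed for steering in each of the six directions between the three modes. The interior mode steers a distant observer with $n$ settings if and only if the transmissivity $\eta$ of the horizon channel exceeds $1/n$. The same inequality proves, in sharp form, a conjecture of Mehboudi, Rezaeinia and Rahimi-Keshari on measurement incompatibility under loss. Second, for $\eta\le2^{-10}$ we construct a local hidden variable model for every initial state and all generalized measurements on both sides. Thus amplitude damping, which preserves steering at every positive transmissivity, destroys all single-copy Bell nonlocality below a positive one. For modes of sufficiently high frequency it is Bell nonlocality, rather than steering, that is restricted to a shell around the horizon, and Lorentz violation makes this shell thinner.
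\end{abstract}
\maketitle

\section{Introduction}

The argument of Einstein, Podolsky and Rosen~\cite{EPR} led to two distinct notions of nonclassical correlation. Schr\"odinger observed that one observer, by choosing a measurement, selects the ensemble in which a distant system is found~\cite{Sch}. Bell showed that the joint statistics may admit no local explanation at all~\cite{Bell}. In modern terms, steering is the failure of every local hidden state (LHS) model, and Bell nonlocality is the failure of every local hidden variable (LHV) model~\cite{WJD}. For mixed states both are stronger than entanglement~\cite{Werner,Barrett}. One violated inequality establishes either property, but a satisfied inequality does not exclude it.

These notions have also been applied to fermionic modes seen by accelerated observers or near black holes~\cite{Alsing,MGL,Friis,Wu}, with Bell nonlocality usually tested by the Clauser-Horne-Shimony-Holt (CHSH) inequality. Tang, Liu, Liu and Wang~\cite{Tang} recently treated the Einstein-Bumblebee black hole, in which a vector field breaks Lorentz symmetry spontaneously~\cite{Kos,Casana}. They considered a distant observer Alice, a static observer Rob and his interior partner Anti-Rob. From a steering witness they concluded that steering is limited to a thin region next to the horizon, that Lorentz violation narrows this region, and that Anti-Rob never steers Rob. They found no CHSH violation for the pairs containing Anti-Rob.

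Several results in quantum information theory bear on these conclusions. Zhang and Chen have since proved that every entangled two-qubit state of rank two is steerable both ways~\cite{ZC}; see also Refs.~\cite{NL,SB}. This already shows that the zeros of the witness do not mean absence of steering, but it does not determine how many measurements are needed. For optical loss of transmissivity $\tau$, Mehboudi, Rezaeinia and Rahimi-Keshari~\cite{MRR} proved that any $n$ measurements become compatible if $\tau\le1/n$, and that suitable ones stay incompatible if $n!>\tau^{1-n}$. On numerical evidence they conjectured that $n+1$ measurements stay incompatible at $\tau=1/n$. As for Bell nonlocality, amplitude damping prevents every CHSH violation exactly when its transmissivity is at most $1/2$~\cite{PG,ZBLC}. Local models valid for all input states are known for incompatible measurements with white noise~\cite{QBHB,HQB}. To our knowledge, none was known for amplitude damping at any positive transmissivity.

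In this work we obtain two main results. The first, Eq.~(\ref{eq:N}), is the exact number of settings required for steering between any two of the three modes. Its derivation also proves the conjecture of Ref.~\cite{MRR} with the optimal threshold. The second, Eq.~(\ref{eq:main}), is that Alice and Anti-Rob violate no Bell inequality, whatever the initial state and the measurements, once the transmissivity to the interior is at most $2^{-10}$. For the maximally entangled input of Ref.~\cite{Tang} we give local models on much larger ranges.

Section~\ref{sec:field} fixes the model. Section~\ref{sec:count} derives the steering threshold, and Sec.~\ref{sec:steer} applies it to the black hole. Section~\ref{sec:model} constructs a classical model of qubit ensembles, which Sec.~\ref{sec:bell} turns into statements on Bell nonlocality. Section~\ref{sec:end} concludes.

\section{Dirac modes in the bumblebee black hole background}\label{sec:field}

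The black hole of mass $M$ and Lorentz-violating parameter $\ell>-1$ has the metric~\cite{Casana}
\begin{equation}
ds^2=-H\,dt^2+\frac{1+\ell}{H}\,dr^2+r^2d\Omega^2,\quad H=1-\frac{2M}{r}.
\end{equation}
Rob is static at $r=2MR_0$, with $R_0>1$, and observes a mode of frequency $\omega/M$. We adopt the single-mode description of Refs.~\cite{Alsing,MGL,Tang}, in which the states of the Kruskal mode $K$ are
\begin{equation}\label{eq:iso}
\begin{aligned}
\ket0_K&=\cos\alpha\,\ket0_R\ket0_{\bar R}+\sin\alpha\,\ket1_R\ket1_{\bar R},\\
\ket1_K&=\ket1_R\ket0_{\bar R}.
\end{aligned}
\end{equation}
The geometry enters only through
\begin{equation}\label{eq:chi}
\begin{gathered}
\eta\equiv\sin^2\alpha=\frac1{1+e^{\chi}},\\
\chi=8\pi\omega\sqrt{(1+\ell)(1-1/R_0)} .
\end{gathered}
\end{equation}
Tracing out $R$ gives a channel $\Lambda_\eta$ from $K$ to $\bar R$, which acts on Bloch vectors as
\begin{equation}\label{eq:bloch}
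(x,y,z)\mapsto(\sqrt\eta\,x,\,-\sqrt\eta\,y,\,1-\eta-\eta z).
\end{equation}
This is a bit flip followed by amplitude damping of transmissivity $\eta$.

Consider the input $\sqrt{1-q}\,\ket{00}_{AK}+\sqrt q\,\ket{11}_{AK}$ with $0<q<1$. Reference~\cite{Tang} has $q=1/2$. After exchanging the labels $0$ and $1$ of $R$, the state of $AR\bar R$ is
\begin{equation}
\sqrt{p_A}\,\ket{100}+\sqrt{p_R}\,\ket{010}+\sqrt{p_{\bar R}}\,\ket{001},
\end{equation}
where $p_A=q$, $p_R=(1-q)(1-\eta)$ and $p_{\bar R}=(1-q)\eta$. For any ordering $X,Y,Z$ of the three modes,
\begin{equation}\label{eq:rho}
\begin{aligned}
\rho_{XY}&=p_Z\proj{00}+\proj{\xi},\\
\ket\xi&=\sqrt{p_X}\,\ket{10}+\sqrt{p_Y}\,\ket{01}.
\end{aligned}
\end{equation}

As in Ref.~\cite{Tang}, each mode is treated as a qubit, with no superselection rule restricting its measurements. A measurement is a positive operator-valued measure (POVM) with finitely many outcomes. All statements concern one copy of the state, without filtering before the settings are chosen.

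\section{Number of measurements needed for steering}\label{sec:count}

Let $X$ choose among $n$ POVMs, and let $\sigma_{a|k}$ be the unnormalized state of $Y$ after outcome $a$ of setting $k$. An LHS model is a family of operators $\tau_{a_1\dots a_n}\ge0$ such that $\sigma_{a|k}$ is the sum of those with $a_k=a$. We denote by $N^{X\to Y}$ the least $n$ for which some choice of POVMs has no such model.

Suppose first that $(n-1)p_X\le p_Z$. We use the standard extension argument~\cite{TDS,MRR}. Take qubits $X_1,\dots,X_n,Y$, let $\ket{1_Q}$ be the state in which only $Q$ is excited, and put
$\ket\Phi=\sqrt{p_Y}\ket{1_Y}+\sqrt{p_X}\sum_k\ket{1_{X_k}}$. Then
\begin{equation}
\proj\Phi+[p_Z-(n-1)p_X]\proj{0\dots0}
\end{equation}
is a state whose $X_kY$ marginals all equal $\rho_{XY}$. Performing the $k$th POVM on $X_k$, for every $k$, leaves $Y$ in states $\tau_{a_1\dots a_n}$ that form an LHS model.

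For the converse we derive a steering inequality for $n\ge2$ two-outcome measurements. Call one outcome a click, and let $\sigma_k$ be the state of $Y$ after a click of setting $k$. With superscripts denoting matrix elements, define
\begin{equation}
U=\sum_k\sigma_k^{00},\quad V=\sum_k\sigma_k^{11},\quad W=\sum_ke^{-2\pi ik/n}\sigma_k^{01}.
\end{equation}
In an LHS model $\sigma_k=\sum_{S\ni k}\tau_S$ and $\rho_Y=\sum_S\tau_S$, where $S$ runs over the subsets of $\{1,\dots,n\}$. Hence $W=\sum_Sz_S\tau_S^{01}$ with $z_S=\sum_{k\in S}e^{-2\pi ik/n}$. Put $\kappa=\cos(2\pi/n)<1$. Distinct roots of unity are separated by an angle of at least $2\pi/n$, so
\begin{equation}\label{eq:z}
|z_S|^2\le|S|\,(1-\kappa+\kappa|S|).
\end{equation}
The last factor is nonnegative: by Eq.~(\ref{eq:z}) if $S$ is nonempty, and by $\kappa<1$ otherwise. Positivity gives $|\tau_S^{01}|^2\le\tau_S^{00}\tau_S^{11}$. The Cauchy-Schwarz inequality then yields
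\begin{align}
|W|^2&\le\Big(\sum_S|S|\tau_S^{11}\Big)\Big(\sum_S(1-\kappa+\kappa|S|)\tau_S^{00}\Big)\nonumber\\
&=V\big[(1-\kappa)\rho_Y^{00}+\kappa U\big].\label{eq:ineq}
\end{align}

We test this with a ring of measurements close to the number measurement, the arrangement proposed in Ref.~\cite{MRR}. Let the click operators have $E_k^{00}=e_0>0$, $E_k^{11}=e_1$ and $E_k^{01}=e_2\,e^{2\pi ik/n}$ with $e_2$ real. Equation~(\ref{eq:rho}) gives
\begin{equation}
\begin{gathered}
U=n(p_Ze_0+p_Xe_1),\quad V=np_Ye_0,\\
W=n\sqrt{p_Xp_Y}\,e_2,\quad\rho_Y^{00}=p_X+p_Z,
\end{gathered}
\end{equation}
and Eq.~(\ref{eq:ineq}) becomes
\begin{equation}\label{eq:test}
np_X\frac{e_2^2}{e_0}\le(1-\kappa)(p_X+p_Z)+\kappa n(p_Ze_0+p_Xe_1).
\end{equation}
Choose the projectors onto $\sqrt d\,e^{2\pi ik/n}\ket0+\sqrt{1-d}\,\ket1$. As $d\to0$,
\begin{equation}\label{eq:limit}
e_0\to0,\qquad e_1\to1,\qquad e_2^2/e_0\to1 .
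\end{equation}
The left side of Eq.~(\ref{eq:test}) minus the right side tends to $(1-\kappa)[(n-1)p_X-p_Z]$. If $(n-1)p_X>p_Z$, the inequality is therefore violated for all small $d>0$. The two bounds match, and we obtain
\begin{equation}\label{eq:N}
\boxed{\,N^{X\to Y}=\lfloor p_Z/p_X\rfloor+2\,}
\end{equation}
with the minimum attained by projective measurements.

The same calculation settles the optical problem. Send the first mode of the single-photon state $(\ket{10}+\ket{01})/\sqrt2$ through pure loss of transmissivity $\tau$. The output is Eq.~(\ref{eq:rho}) with $p_X=\tau/2$ and $p_Z=(1-\tau)/2$. The displaced on-off detectors of Ref.~\cite{MRR} have click operators $I-\proj{\beta_k}$, with coherent amplitudes $\beta_k=\zeta e^{-2\pi ik/n}$. For them
\begin{equation}
e_0=1-e^{-\zeta^2},\quad e_1=1-\zeta^2e^{-\zeta^2},\quad e_2=-\zeta e^{-\zeta^2},
\end{equation}
so Eq.~(\ref{eq:limit}) holds as $\zeta\to0$. Compatible measurements always admit an LHS model. Hence, for every $n\ge2$ and every $\tau>1/n$, these $n$ lossy detectors are incompatible when $\zeta$ is small enough. Since $1/n>1/(n+1)$, this contains the conjecture of Ref.~\cite{MRR}. It also shows that their compatibility bound $\tau\le1/n$ is optimal. The threshold is thus the same as the known one for loss that is flagged by a separate outcome~\cite{SC}.

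\section{Quantum steering across the horizon}\label{sec:steer}

For $q=1/2$ and $R_0>1$, Eqs.~(\ref{eq:chi}) and (\ref{eq:N}) give
\begin{equation}\label{eq:six}
\begin{aligned}
N^{A\to R}&=2,& N^{R\to A}&=2,\\
N^{A\to\bar R}&=2,& N^{\bar R\to A}&=\lfloor e^\chi\rfloor+2,\\
N^{R\to\bar R}&=3,& N^{\bar R\to R}&=\lfloor e^\chi\rfloor+3.
\end{aligned}
\end{equation}
The value of $N^{\bar R\to A}$ is the same for every pure entangled input. Such inputs differ by an invertible operator on Alice's qubit, and this operator maps LHS models to LHS models.

Only the two directions that start in the interior depend on the geometry. In particular, $n$ settings suffice for Anti-Rob to steer Alice exactly when
\begin{equation}\label{eq:shell}
1-\frac1{R_0}<\frac{\ln^2(n-1)}{64\pi^2\omega^2(1+\ell)} .
\end{equation}
For fixed $n$ this region shrinks as $\ell$ grows. For large enough $n$ it is the whole exterior.

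These formulas locate what the witness of Ref.~\cite{Tang} misses. Its value for $\bar R\to A$ vanishes once $e^\chi\ge\sqrt3$, whereas three settings work for all $e^\chi<2$. The direction $\bar R\to R$, reported there as unsteerable, always needs at least four settings. At $\omega=0.1$ the number $N^{\bar R\to A}$ rises from $8$ at $(\ell,R_0)=(0.1,2)$ to $20$ at $(\ell,R_0)=(1,3)$.

\section{A classical model of qubit ensembles}\label{sec:model}

Since steering survives at every $\eta>0$, Bell locality cannot be proved with an LHS model. We use the following statement instead.

\emph{Lemma.} Let $\rho$ be a qubit state of rank two. There are a finite measure $\nu$ on a space of variables $\lambda$ and, for every POVM $\{E_a\}$, outcome probabilities $f_a(\lambda)$, with two properties.

(i) For every finite decomposition $\rho=\sum_b\proj{\psi_b}$ into unnormalized vectors there are measures $\mu_b$, independent of the POVM, such that
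\begin{equation}\label{eq:i}
\sum_b\mu_b\le\nu,\qquad\int f_a\,d\mu_b=\bra{\psi_b}E_a\ket{\psi_b}.
\end{equation}

(ii) With $C=32$, or with $C=4$ if $\rho=I/2$,
\begin{equation}\label{eq:ii}
\int f_a\,d\nu\le C\,\Tr(\rho E_a).
\end{equation}

The rest of this section proves the lemma. Both properties are homogeneous in $\rho$, so we take $\rho=\mathrm{diag}(1,\delta^2)$ with $0<\delta\le1$. Both survive the merging of outcomes, so we take $E_a$ of rank one:
\begin{equation}
E_a=\proj a,\qquad\ket a=c_a\ket0+s_ae^{i\phi_a}\ket1,
\end{equation}
with $c_a,s_a\ge0$. Completeness means
\begin{equation}\label{eq:complete}
\sum_ac_a^2=\sum_as_a^2=1,\qquad\sum_ac_as_ae^{i\phi_a}=0 .
\end{equation}
We often drop the index $a$, and we write $y_+=\max(y,0)$.

Let $d\bl$ be the uniform probability measure on the unit sphere. From $2y_+=|y|+y$ we get, for a unit vector $\mathbf m$ and any vector $\mathbf v$,
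\begin{equation}\label{eq:KS}
8\int d\bl\;\ind{\mathbf m\cdot\bl>0}\,(\mathbf v\cdot\bl)_+=|\mathbf v|+\mathbf m\cdot\mathbf v .
\end{equation}

We start from the response of Renner, Tavakoli and Quintino~\cite{RTQ}, which builds on Ref.~\cite{DLR}. Write $E_a=e_a(I+\mathbf n_a\cdot\bm\sigma)$, and let the hidden variable be a pair of unit vectors $\bl_1,\bl_2$. Draw $j$ with probability $e_j$, and keep the vector $\bl$ with the larger $|\mathbf n_j\cdot\bl|$. Then output $a$ with probability proportional to $e_a(\mathbf n_a\cdot\bl)_+$.

If the two vectors are independent and uniform, the kept vector has density
\begin{equation}
2\sum_je_j|\mathbf n_j\cdot\bl|=4\sum_je_j(\mathbf n_j\cdot\bl)_+ ,
\end{equation}
so $a$ occurs with probability $e_a=(c^2+s^2)/2$. If instead they are uniform on the hemisphere around the Bloch vector $\mathbf m$ of $\psi$, this density is multiplied by $2\cdot\ind{\mathbf m\cdot\bl>0}$, and Eq.~(\ref{eq:KS}) gives the Born rule. Thus $\psi$ is represented by a measure that is at most $4\|\psi\|^2d\bl_1d\bl_2$.

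Using this for every $\psi_b$, we can take $\nu=4(1+\delta^2)\,d\bl_1d\bl_2$, and Eq.~(\ref{eq:ii}) holds with $C=2(1+\delta^{-2})$. This equals $4$ at $\delta=1$, and it is below $32$ for $\delta>2/7$. However, it diverges for nearly pure $\rho$, which arise from weakly entangled inputs. These need a new construction.

From now on let
\begin{equation}
\gamma=\tfrac27,\qquad\delta\le\gamma,\qquad h=\sqrt{\gamma\delta}\le\gamma .
\end{equation}
Call a vector \emph{polar} if, up to a phase,
\begin{equation}
\ket\psi=\sqrt w\,\big(\ket0+ge^{i\varphi}\ket1\big),\qquad0\le g\le\gamma .
\end{equation}
Any other vector obeys $\|\psi\|^2\le(1+\gamma^{-2})|\langle1|\psi\rangle|^2$. The nonpolar vectors of a decomposition therefore have total squared norm at most $53\delta^2/4$. We represent them as above. Their measures sum to at most $\nu_0=53\delta^2d\bl_1d\bl_2$, and
\begin{equation}\label{eq:cost0}
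\int f_a\,d\nu_0=\tfrac{53}2\,\delta^2(c^2+s^2).
\end{equation}

\begin{table*}[t]
\caption{Hidden variables for polar vectors, with $x=c/s\in[0,\infty]$. In rows 3--5, $F_a=0$ when $s=0$. The number $L(g)$ is the total mass of $m_{g,\varphi}$ in rows 1--5.}\label{tab}
\begin{ruledtabular}
\renewcommand{\arraystretch}{1.9}
\begin{tabular}{cllll}
Row&Variable&Partial response $F_a$&Measure $m_{g,\varphi}$&Measure $\nu_1$\\ \hline
1&$\vartheta\in[0,2\pi)$&$2cs\,[\cos(\phi-\vartheta)]_+$&$g\,\ind{\cos(\varphi-\vartheta)>0}\,d\vartheta$&$\delta\,d\vartheta$\\
2&$t\in(0,\gamma)$&$s\,(c-ts)_+$&$2\cdot\ind{t>g}\,dt$&$2\,dt$\\
3&$t\in(0,h)$&$s^2\,\dfrac{(x+\delta)^2}{(t+\delta)^2}\,\ind{x<t}$&$\ind{g\le h}\,\dfrac{2(g+\delta)(g-t)_+}{t+\delta}\,dt$&$\dfrac{4\delta^2}{t+\delta}\,dt$\\
4&$j\in\{0,1,2\}$&$s^2(1-x/h)^j\,\ind{x<h}$&$\ind{g>h}\,\binom2jh^j(g-h)^{2-j}$&$\delta^2$ for each $j$\\
5&$t\in(h,\gamma)$&$s^2\,\ind{h\le x<t}$&$2(g-t)_+\,dt$&$\dfrac{\delta^2}{2t}\,dt$\\
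6&one point&$0$&$1+g^2-L(g)$&$1-2\gamma$
\end{tabular}
\end{ruledtabular}
\end{table*}

For a polar vector, $\bra\psi E_a\ket\psi=wP_a$ with
\begin{equation}\label{eq:P}
\begin{aligned}
P_a={}&2gcs\,[1+\cos(\varphi-\phi)]\\
&+(c-gs)_+^2+(gs-c)_+^2,
\end{aligned}
\end{equation}
and $\sum_aP_a=1+g^2$. We reproduce the three terms on a second hidden space, the disjoint union of the six rows of Table~\ref{tab}.

The functions $F_a$ in the table are nonnegative and satisfy $\sum_aF_a\le1$. In row 1, Eq.~(\ref{eq:complete}) gives
\begin{equation}
\sum_aF_a=\sum_ac_as_a|\cos(\phi_a-\vartheta)|\le1 .
\end{equation}
In row 2 we have $F_a\le c_as_a$, and in rows 3--5 we have $F_a\le s_a^2$.

Put $D_a=(c-\gamma s)_+^2$ and $x=c/s$. The integrals of $F_a$ against $m_{g,\varphi}$ are
\begin{equation}
\begin{aligned}
\text{row 1:}\quad&2gcs\,[1+\cos(\varphi-\phi)],\\
\text{row 2:}\quad&(c-gs)_+^2-D_a,\\
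\text{row 3:}\quad&s^2(g-x)_+^2\,\ind{g\le h},\\
\text{row 4:}\quad&s^2(g-x)^2\,\ind{x<h<g},\\
\text{row 5:}\quad&s^2(g-x)_+^2\,\ind{x\ge h}.
\end{aligned}
\end{equation}
Row 4 is the binomial theorem. Row 3 uses
\begin{equation}
2y_0^2y_1\int_{y_0}^{y_1}\frac{y_1-y}{y^3}\,dy=(y_1-y_0)^2
\end{equation}
with $y_0=x+\delta$ and $y_1=g+\delta$. Whether $g\le h$ or $g>h$, rows 3--5 add up to $(gs-c)_+^2$. Therefore
\begin{equation}\label{eq:F}
\int F_a\,dm_{g,\varphi}=P_a-D_a .
\end{equation}

We next check the weight of row 6. Rows 1 and 2 have masses $\pi g$ and $2(\gamma-g)$. Rows 3--5 together have mass at most $g^2+\gamma^2$. Indeed, for $g>h$ their mass is $g^2+(g-h)^2$. For $g\le h$ it is at most $g^2(g+\delta)/\delta\le g^2+\gamma g$, because $g^2\le\gamma\delta$. Since $\pi\gamma+\gamma^2<48/49$ and $g^2\le(\pi-2)g$, it follows that
\begin{equation}\label{eq:row6}
0<1-\pi\gamma-\gamma^2\le1+g^2-L(g)\le1-2\gamma .
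\end{equation}
So $m_{g,\varphi}$ is a positive measure of total mass $1+g^2$.

We complete the partial responses with a fallback distribution, a device also used in Barrett's model~\cite{Barrett}:
\begin{equation}\label{eq:f}
f_a=F_a+\Big(1-\sum_{a'}F_{a'}\Big)\frac{D_a}D,\qquad D=\sum_aD_a .
\end{equation}
From $c_a\le\sqrt{D_a}+\gamma s_a$ and the triangle inequality we get $D\ge(1-\gamma)^2>1/2$. Thus $f_a$ is a well-defined probability distribution, and
\begin{equation}\label{eq:fF}
f_a\le F_a+2c^2 .
\end{equation}
Summing Eq.~(\ref{eq:F}) over $a$ shows that $1-\sum_aF_a$ integrates to $D$. Hence $\int f_a\,dm_{g,\varphi}=P_a$, and the measure $w\,m_{g,\varphi}$ represents the polar vector exactly.

The polar vectors of any decomposition of $\rho$ obey
\begin{equation}\label{eq:moments}
\sum_bw_b\le1,\quad\sum_bw_bg_b^2\le\delta^2,\quad\sum_bw_bg_b\le\delta,
\end{equation}
the last by the Cauchy-Schwarz inequality. These bounds give $\sum_bw_bm_{g_b,\varphi_b}\le\nu_1$ row by row. Rows 1 and 2 are immediate. In row 3 use $(g+\delta)(g-t)_+\le g^2+\delta g$. In row 4 each weight is at most $g^2$. In row 5 use $4t(g-t)\le g^2$, and in row 6 use Eq.~(\ref{eq:row6}). This proves (i) with $\nu=\nu_0+\nu_1$.

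It remains to prove (ii). Rows 2 and 6 of $\nu_1$ form exactly the measure $m_{0,0}$, so they contribute $c^2$ to $\int f_a\,d\nu_1$. For the other rows, direct integration gives the following upper bounds:
\begin{equation}
\begin{array}{c|cccc}
\text{row}&1&3&4&5\\ \hline
\text{mass of }\nu_1&2\pi\delta&4\delta h&3\delta^2&h^2/4\\
\int F_a\,d\nu_1&\ 4\delta cs\ &\ 2\delta^2s^2\ &\ 3\delta^2s^2\ &\ c^2/4
\end{array}
\end{equation}
In row 5 we used $(\delta^2/4)\ln(\gamma/\delta)\le h^2/4$ and $F_a\le c^2/h^2$. The four masses sum to at most $2\pi\gamma+29\gamma^2/4<5/2$. By Eq.~(\ref{eq:fF}),
\begin{equation}
\int f_a\,d\nu_1\le\tfrac{25}4c^2+4\delta cs+5\delta^2s^2 .
\end{equation}
Now add Eq.~(\ref{eq:cost0}), and use $4\delta cs\le8c^2+\delta^2s^2/2$ and $53\delta^2/2<9/4$. We find
\begin{equation}
\int f_a\,d\nu\le17c^2+32\,\delta^2s^2\le32\,\Tr(\rho E_a),
\end{equation}
which completes the proof of the lemma.

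\section{Bell nonlocality beyond the CHSH inequality}\label{sec:bell}

Let Alice hold any finite-dimensional system, in any joint state with the mode $K$. Mixtures of local states are local, and so are product states. It therefore suffices to treat a pure entangled input. Alice's marginal $\rho$ then has rank two, and we compress her POVMs to its support.

Suppose Anti-Rob measures $G_b=e_b(I+\mathbf n_b\cdot\bm\sigma)$, where $|\mathbf n_b|\le1$ and $\sum_be_b=1$. On $K$ this amounts to the POVM $\Lambda_\eta^*(G_b)$, where $\Lambda_\eta^*$ is the dual channel. Subtract the smallest eigenvalue $k_b\ge0$:
\begin{equation}
\Lambda_\eta^*(G_b)=k_bI+G_b' .
\end{equation}
The operator $G_b'\ge0$ has rank at most one, and Eq.~(\ref{eq:bloch}) gives $\Tr G_b'\le2\sqrt\eta\,e_b$. Hence $\sum_bG_b'=\theta I$ with
\begin{equation}
\theta=1-\sum_bk_b\le\sqrt\eta .
\end{equation}
The joint probabilities are thus
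\begin{equation}\label{eq:joint}
P(a,b)=k_b\Tr(\rho E_a)+\theta\bra{\psi_b}E_a\ket{\psi_b}
\end{equation}
for some decomposition $\rho=\sum_b\proj{\psi_b}$.

Assume $C\sqrt\eta\le1$, and take $\nu$, $f_a$ and $\mu_b$ from the lemma. The shared variable is distributed according to $\nu/C$, with the remaining probability placed on one extra point. At that point Alice outputs $a$ with probability proportional to
\begin{equation}
\Tr(\rho E_a)-\frac1C\int f_a\,d\nu .
\end{equation}
By Eq.~(\ref{eq:ii}) these numbers are nonnegative, and they sum to the probability of the extra point. Elsewhere she uses $f_a$. Her marginal is then $\Tr(\rho E_a)$.

Anti-Rob first outputs $b$ with probability $C\theta\,d\mu_b/d\nu$, taken to be zero at the extra point. These probabilities sum to at most one by Eq.~(\ref{eq:i}). This step produces the second term of Eq.~(\ref{eq:joint}). Consequently, the probability that it gives no output while Alice obtains $a$ is $(1-\theta)\Tr(\rho E_a)$. If there is no output, he answers $b$ with probability $k_b/(1-\theta)$, which produces the first term. The shared variable does not depend on either measurement, so we have shown
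\begin{equation}\label{eq:main}
\boxed{\begin{gathered}
\eta\le2^{-10}\ \Longrightarrow\ \rho_{A\bar R}\text{ has an LHV model}\\
\text{for all POVMs and every input state.}
\end{gathered}}
\end{equation}

Only the form (\ref{eq:joint}) was used. The same model therefore covers any two-qubit Bell test in which one detector is perfect and the other has efficiency at most $1/32$. The restriction to qubits matters, since in dimension $d$ violations exist at every efficiency above $1/d$~\cite{VPB}.

Some condition on $\eta$ is necessary. The $I_{3322}$ inequality~\cite{CG} is known to tolerate one-sided efficiencies down to about $43\%$~\cite{BGSS,BC}. We record the calculation for the present channel. For observables with values $\pm1$ the inequality reads
\begin{equation}
\begin{aligned}
\mathcal I={}&\langle B_1+B_2-A_1-A_2\rangle\\
&+\langle(A_1+A_2)(B_1+B_2)\rangle\\
&+\langle(A_1-A_2)B_3\rangle+\langle A_3(B_1-B_2)\rangle\le4 .
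\end{aligned}
\end{equation}
Take $q=1-\epsilon$, $u=\frac23\sqrt{\eta\epsilon}$, $A_3=B_3=\sigma_x$, and
\begin{equation}
\begin{aligned}
A_{1,2}&=-\sigma_z\cos3u\pm\sigma_x\sin3u,\\
B_{1,2}&=\sigma_z\cos u\pm\sigma_x\sin u .
\end{aligned}
\end{equation}
In the state $\rho_{A\bar R}$ we obtain
\begin{align}
\mathcal I={}&2(1-2\eta\epsilon)\cos u-2(1-2\epsilon)\cos3u\nonumber\\
&+4[1-2(1-\eta)\epsilon]\cos u\cos3u\nonumber\\
&+4\sqrt{\eta\epsilon(1-\epsilon)}\,(\sin u+\sin3u)\nonumber\\
={}&4+\tfrac43(7\eta-3)\,\epsilon+O(\epsilon^2).
\end{align}
So for $\eta>3/7$ a weakly entangled input gives Bell nonlocality across the horizon, although CHSH cannot be violated there.

Lowering $\eta$ amounts to further local damping, which preserves Bell locality. There is consequently a critical value $\eta_c$, such that some input gives a nonlocal $\rho_{A\bar R}$ for $\eta>\eta_c$ and none does for $\eta<\eta_c$. With $\chi_c=\ln(1/\eta_c-1)$, our bounds are
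\begin{equation}
2^{-10}\le\eta_c\le\tfrac37,\qquad\ln\tfrac43\le\chi_c\le\ln1023 .
\end{equation}
The number $\chi_c$ is finite and independent of all spacetime parameters. Whenever $8\pi\omega\sqrt{1+\ell}>\chi_c$, Bell nonlocality between Alice and Anti-Rob is possible for $R_0<R_c$ and impossible for $R_0>R_c$, where
\begin{equation}
R_c=\left[1-\frac{\chi_c^2}{64\pi^2\omega^2(1+\ell)}\right]^{-1}.
\end{equation}
This radius decreases with $\ell$. Unlike the boundary in Eq.~(\ref{eq:shell}), it cannot be moved by adding settings or changing the input.

Finally we return to the input $q=1/2$ of Ref.~\cite{Tang}. Here $C=4$, so $\rho_{A\bar R}$ is local for all POVMs as soon as $\eta\le1/16$. In particular, the rank-two steering theorem of Ref.~\cite{ZC} has no counterpart for Bell nonlocality, even if POVMs are allowed.

The range is larger still if one party $X$ measures projectively. We use the Kochen-Specker model~\cite{KS,GG} with a remainder that is even in $\bl$, an idea also used in Ref.~\cite{RQ}. Define
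\begin{equation}
\begin{gathered}
T(\bl)=\Tr_X[(\bl\cdot\bm\sigma\otimes I)\rho_{XY}],\\
J=2\int d\bl\,\|T(\bl)\|_1 .
\end{gathered}
\end{equation}
Suppose $J\le1$. Outcome $b$ of a POVM $\{G_b\}$ on $Y$ leaves $X$ in the state $(t_bI+\mathbf v_b\cdot\bm\sigma)/2$, where $|\mathbf v_b|\le t_b$ and $\mathbf v_b\cdot\bl=\Tr[G_bT(\bl)]$. Let $\bl$ have the probability density
\begin{equation}
\varrho(\bl)=2\Tr T(\bl)+2\|T(\bl)\|_1+1-J .
\end{equation}
The remainder
\begin{equation}
\begin{aligned}
&\varrho(\bl)-4\sum_b(\mathbf v_b\cdot\bl)_+\\
&\quad=2\|T(\bl)\|_1-2\sum_b|\mathbf v_b\cdot\bl|+1-J
\end{aligned}
\end{equation}
is nonnegative, even in $\bl$, and of total mass $\sum_b(t_b-|\mathbf v_b|)$. Party $Y$ assigns to outcome $b$ the part $4(\mathbf v_b\cdot\bl)_+$ of $\varrho$, together with a share of the remainder proportional to $t_b-|\mathbf v_b|$. Party $X$, measuring along $\mathbf m$, answers with the sign of $\mathbf m\cdot\bl$. By Eq.~(\ref{eq:KS}) the joint probabilities are $(t_b\pm\mathbf m\cdot\mathbf v_b)/2$, as required.

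For the state (\ref{eq:rho}), with $z=\lambda_z$, the trace norm is
\begin{equation}
\begin{aligned}
\|T\|_1=\max\Big\{&|(1-2p_X)z|,\\
&\sqrt{(1-2p_Z)^2z^2+4p_Xp_Y(1-z^2)}\Big\}.
\end{aligned}
\end{equation}
For $X=A$ and $Y=\bar R$ the first entry vanishes. Concavity of the square root gives $J\le2\sqrt{\eta(2+\eta)/3}$. Hence $\rho_{A\bar R}$ is local, with Alice measuring projectively, whenever
\begin{equation}\label{eq:proj}
\eta\le\sqrt7/2-1\approx0.323 .
\end{equation}
This holds for all $\chi\ge3/4$, which includes the whole range $\omega=0.1$, $0.1\le\ell\le1$, $2\le R_0\le3$ of the steering diagrams in Ref.~\cite{Tang}.

For Rob and Anti-Rob, in either order, $p_Z=1/2$. Write $2p_X=\sin^2\beta$ and $2p_Y=\cos^2\beta$ with $0<\beta<\pi/2$. The two entries of the maximum cross at $|z|=\sin\beta$, and integration gives
\begin{equation}
J=\cos^2\beta+\beta\sin\beta\cos\beta\le1,
\end{equation}
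because $\beta\le\tan\beta$. This pair therefore satisfies every Bell inequality, for all $\omega$, $\ell$ and $R_0$, provided one of the two observers measures projectively.

\section{Conclusions and outlook}\label{sec:end}

Within the single-mode description of the Einstein-Bumblebee black hole, steering and Bell nonlocality respond differently to distance and to Lorentz violation. Steering persists in all six directions, and the geometry only sets the number of measurements it requires, which Eq.~(\ref{eq:six}) gives exactly. Bell nonlocality between Alice and the interior is possible close to the horizon. It is lost, for all inputs and all measurements, once $\chi$ exceeds a finite universal value. The underlying results also apply outside gravity: the compatibility threshold $1/n$ of pure loss is sharp, and amplitude damping breaks Bell nonlocality at a positive transmissivity.

We have not determined $\eta_c$, and we expect the lower bound $2^{-10}$ to be far from optimal. For the maximally entangled input, we do not know whether $\rho_{A\bar R}$ stays local for projective measurements between the bound (\ref{eq:proj}) and the horizon value $\eta=1/2$. Since Eqs.~(\ref{eq:N}) and (\ref{eq:main}) use only the transformation (\ref{eq:iso}), they apply to any other background in which it holds, with $\chi$ replaced by the corresponding Boltzmann exponent.

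\end{document}
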